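\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conj}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\inv}{\mathrm{inv}}

\title{Integral and non-integral minimal splitting fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A splitting field of an irreducible character of a finite group is called integral if the character is afforded by matrices over its ring of integers. A conjecture going back to Hofmann predicts that, when the Schur index exceeds one, there are infinitely many minimal splitting fields that are integral and infinitely many that are not. We prove this for every such character when minimality refers to inclusion. We disprove it when minimality refers to the degree, by exhibiting a character of Schur index two that is integral over no quadratic extension of its character field. We also prove the degree version for several families, including all two-dimensional characters. The main tool is a reciprocity law attached to a twisted Galois action, which applies to all splitting fields at once.
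\end{abstract}

\section{Introduction}\label{intro}

Every complex representation of a finite group can be written over a number field, and the theory of the Schur index tells us over which ones. It is harder to decide when the matrix entries can be taken to be algebraic integers. The answer depends on the class group, and it varies from one field to another.

Throughout, $G$ is a finite group and $\chi$ is an irreducible complex character of $G$. We write $d=\chi(1)$, $F=\Q(\chi)$, and $m$ for the Schur index of $\chi$ over $\Q$. The simple factor $A$ of $F[G]$ attached to $\chi$ is a central simple $F$-algebra of degree $d$ and index $m$. We denote by $\Lambda$ the image of $\OO_F[G]$ in $A$. A \emph{splitting field} is a finite extension $K/F$ that splits $A$. It is \emph{integral} if $\chi$ is afforded by a homomorphism $G\to\GL_d(\OO_K)$.

Cliff, Ritter and Weiss \cite{CRW} showed that a splitting field need not be integral. For instance, $\Q(\sqrt{-35})$ is not integral for the two-dimensional character of the quaternion group $Q_8$. In his letters to Feit, Serre \cite{Se} used genus theory to determine the quadratic fields that are integral for this character. Hofmann \cite{Ho} gave an algorithm that decides integrality. His computations led him to a conjecture on the existence of integral and non-integral splitting fields, which he proved, by extending Serre's method, for characters with rational values and Schur index two. We study the problem in the following form. The wording is ours, and is not a quotation from \cite{Ho}.

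\begin{Conj}\label{conj}
If $m>1$, then $\chi$ has infinitely many integral minimal splitting fields, and infinitely many non-integral minimal splitting fields.
\end{Conj}

The word \emph{minimal} has two usual meanings. A splitting field is \emph{inclusion-minimal} if no proper subfield is a splitting field, and \emph{degree-minimal} if it has degree $m$ over $F$. We settle the conjecture under both readings. It is true under the first and false under the second.

The difficulty is that infinitely many splitting fields must be handled together. Arenas-Carmona and Bravo \cite{AB} met the same difficulty when counting integral forms of quaternionic groups. They encoded the quaternion algebra as a twisted Galois action on the Bruhat-Tits tree, and read the invariant lattices over every splitting field from a single branch in it. Their action is given by the usual Galois cocycle of the algebra. In \S\ref{twisted} we lift the cocycle of $A$ to $\SL_d$, and we obtain a reciprocity law that every integral splitting field must obey. In \S\ref{nonint} we produce fields that violate it. In \S\ref{int} we produce integral fields, using either the invariance of a lattice under the twisted action or the subdivision of the building under ramified extensions. The counterexample is in \S\ref{counter}.

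Some other ingredients also have a history. The reciprocity law generalizes the use of genus characters in \cite{Se}. Building unramified extensions from isogenies is the method of Mestre \cite{Me}, and building class groups from polynomials with special coefficients goes back at least to Yamamoto \cite{Ya}. The counterexample starts from a group of order $171$ found in \cite{CRW}. Branches in buildings of higher rank are used in \cite{AAS} to count integral forms over a fixed field.

\subparagraph{Conventions.}
For a place $v$ of a number field $F$ we write $F_v$ for the completion, $\OO_v$ for its integers, and $\inv_v(A)\in\Q/\Z$ for the local invariant of $A$. The class group is $\Cl_F$, and $\Nm$ denotes a norm. For a prime $\ell$, the $\ell$-part of an integer $n$ is $n_\ell$. We use freely the Albert--Brauer--Hasse--Noether theorem, including the fact that a division algebra over a number field is cyclic. We also use the theorem of Benard and Schacher \cite{BS} that $\Q(\chi)$ contains the group $\mu_m$ of $m$-th roots of unity.

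\section{Main results}\label{main}

The first result, proved in \S\ref{nonint} and \S\ref{int}, makes no assumption on the character.

\begin{Theorem}\label{T1}
If $m>1$, then $\chi$ has infinitely many inclusion-minimal splitting fields that are integral, and infinitely many that are not.
\end{Theorem}

For degree-minimal fields the conjecture fails. The next result is proved in \S\ref{counter}.

\begin{Theorem}\label{T2}
The group $G=(C_{19}\rtimes C_9)\times(C_5\rtimes C_{16})$ defined in \S\ref{counter} has an irreducible character with $d=12$ and $m=2$ such that $[K:F]$ is divisible by $6$ for every integral splitting field $K$. In particular, none of its degree-minimal splitting fields is integral.
\end{Theorem}

Each half of the degree version does hold for large families of characters.

\begin{Theorem}\label{T3}
Let $\ell$ be a prime dividing $m$, and put $N=\ell\cdot(d/m)_\ell$. Assume that $N\le9$ or that $\mu_N\subseteq F$. Then, for every positive multiple $n$ of $m$, there are infinitely many non-integral splitting fields of degree $n$ over $F$.
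\end{Theorem}

The hypothesis holds if $m$ is even and $16\nmid d$. Since $\mu_m\subseteq F$, it also holds if $(d/m)_\ell<m_\ell$, and in particular if $d=m>1$.

\begin{Theorem}\label{T4}
Let $m>1$. Assume that $d$ is prime to the narrow class number of $F$, or that $d=2$. Then there are infinitely many integral splitting fields of degree $m$ over $F$.
\end{Theorem}

Thus both readings of Conj.~\ref{conj} hold for all two-dimensional characters, which include those studied in \cite{AB}. Th.~\ref{T2} shows that the hypothesis of Th.~\ref{T4} cannot be dropped. We do not know whether the hypothesis on $N$ can be dropped from Th.~\ref{T3}.

\section{Integral representations, lattices and buildings}\label{lattices}

Let $\rho:G\to\GL_d(K)$ afford $\chi$, and let $w$ be a finite place of $K$, viewed as a normalized valuation. The vertices of the Bruhat-Tits building of $\SL_d(K_w)$ are the homothety classes of lattices in $K_w^d$. The \emph{type} of the vertex $[\gamma\OO_w^d]$ is $w(\det\gamma)$ modulo $d$. The \emph{branch} of $\rho$ at $w$ is the subcomplex spanned by the classes of $G$-invariant lattices. It is non-empty, and it contains $[\OO_w^d]$ for almost all $w$.

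For an $\OO_K$-lattice $L\subseteq K^d$, let $\det L$ be the fractional ideal that corresponds to $\bigwedge^dL$ under $\bigwedge^dK^d=K$. Its class is the Steinitz class of $L$. The following criterion is standard.

\begin{Lemma}\label{criterion}
The field $K$ is integral if and only if the Steinitz class of some $G$-invariant lattice is a $d$-th power in $\Cl_K$. This holds if the branch at every $w$ has a vertex of type $0$.
\end{Lemma}

\begin{proof}
A lattice is free precisely when its Steinitz class is trivial, and $\det(\mathfrak aL)=\mathfrak a^d\det L$ for every ideal $\mathfrak a$. For the last statement, choose an invariant lattice of type $0$ at each $w$, equal to $\OO_w^d$ almost everywhere. These are the completions of an invariant lattice $L$, and $\det L$ is the $d$-th power of an ideal.
\end{proof}

A ramified extension subdivides the building and multiplies the types of the old vertices by the ramification index. We use this as follows.

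\begin{Lemma}\label{subdivision}
Let $K_w/K'$ be an extension of non-archimedean local fields whose ramification index $e$ is divisible by $d$, and let $\rho':G\to\GL_d(K')$ be a representation. If $\rho:G\to\GL_d(K_w)$ is close enough to $\rho'$, then its branch has a vertex of type $0$.
\end{Lemma}

\begin{proof}
Choose $\gamma\in\GL_d(K')$ with $\rho'(G)\subseteq\gamma\GL_d(\OO_w)\gamma^{-1}$. The latter group is open, so it also contains $\rho(G)$. Finally, $e$ divides $w(\det\gamma)$.
\end{proof}

We also need an explicit family of representations. Write $A=\M_r(D)$, where $r=d/m$ and
$$D=(E/F,\sigma,a)=\bigoplus_{i=0}^{m-1}Eu^i,\qquad u^m=a,\qquad ue=\sigma(e)u\quad(e\in E),$$
for a cyclic extension $E/F$ of degree $m$. Fix an $F$-basis of $E$. If $K$ is an extension of $F$ and $x\in E\otimes_FK$ has norm $a$ in $K$, we let $E$ act on $E\otimes_FK$ by multiplication and $u$ by $y\mapsto x\sigma(y)$. This defines an action of $D$, hence one of $A$ on $(E\otimes_FK)^r$, and therefore a representation
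\begin{equation}\label{rhox}
\rho_x:G\to\GL_d(K)
\end{equation}
affording $\chi$. Its matrix entries are polynomials over $F$, independent of $K$, in the coordinates of $x$.

\section{Twisted Galois actions and a reciprocity law}\label{twisted}

Let $k$ be a field of characteristic $0$, with absolute Galois group $\Gamma$, and let $A$ be a central simple $k$-algebra of degree $d$. Choose an isomorphism $f:A\otimes\bar k\to\M_d(\bar k)$. By the Skolem--Noether theorem there is a locally constant map $\tau\mapsto\gamma_\tau$ from $\Gamma$ to $\SL_d(\bar k)$ with
$$f(X)=\gamma_\tau\,\tau\big(f(X)\big)\,\gamma_\tau^{-1}\qquad(X\in A).$$
When $k$ is local, the rule $\tau*[L]=[\gamma_\tau\tau(L)]$ gives a twisted Galois action on the building over a large Galois extension. For $d=2$ it is the one defined in \cite{AB}. The cocycle $\alpha(\tau,\tau')=\gamma_\tau\tau(\gamma_{\tau'})\gamma_{\tau\tau'}^{-1}$ takes values in $\mu_d$ and represents $\pm[A]$, the sign being a matter of convention.

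Now let $K$ be an \'etale $k$-algebra, let $\rho:A\to\M_d(K)$ be a homomorphism of $k$-algebras, and put $I=\mathrm{Hom}_k(K,\bar k)$. For $i\in I$, choose $H_i\in\SL_d(\bar k)$ with $f(X)=H_i\,i\big(\rho(X)\big)H_i^{-1}$ for $X\in A$. Both $\gamma_\tau\tau(H_i)$ and $H_{\tau i}$ conjugate $(\tau i)\circ\rho$ into $f$. Hence there is an element $y_\tau\in\mu_d^I$ satisfying
\begin{equation}\label{defy}
\gamma_\tau\,\tau(H_i)=y_\tau(\tau i)\,H_{\tau i}\qquad(i\in I).
\end{equation}
We embed $\mu_d$ diagonally in $\mu_d^I$, and use Shapiro's lemma to identify $H^1(k,\mu_d^I)$ with $K^*/K^{*d}$.

\begin{Lemma}\label{classy}
The map $\tau\mapsto y_\tau$ defines a class $y\in H^1(k,\mu_d^I/\mu_d)$ that depends only on $\rho$ and is compatible with extensions of $k$. Moreover:
\begin{itemize}
\item[(1)] The image of $y$ in $H^2(k,\mu_d)$ is the class of $\alpha$.
\item[(2)] If $f(A)=\M_d(k)$, and $f=H\rho H^{-1}$ on $A$ with $H\in\GL_d(K)$, then $y$ is the image of $(\det H)^{-1}\in K^*/K^{*d}$.
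\end{itemize}
\end{Lemma}

\begin{proof}
Computing $\gamma_\tau\tau(\gamma_{\tau'})\,\tau\tau'(H_i)$ in two ways from Eq.~\eqref{defy} gives $y_\tau\,\tau(y_{\tau'})\,y_{\tau\tau'}^{-1}=\alpha(\tau,\tau')$. Thus $y$ is a cocycle modulo $\mu_d$, and (1) holds. Another choice of $\gamma_\tau$ changes $y_\tau$ by an element of $\mu_d$, and another choice of the $H_i$ changes it by a coboundary. If $f$ is conjugated by $T\in\SL_d(\bar k)$, we can use $T\gamma_\tau\tau(T)^{-1}$ and $TH_i$, which leaves $y_\tau$ unchanged. The same choices serve over any extension of $k$. In (2), take $\gamma_\tau=1$ and $H_i=i(H)/z_i$, where $z_i^d=i(\det H)$. Then $y_\tau(\tau i)=z_{\tau i}/\tau(z_i)$, which is the Kummer cocycle of $(\det H)^{-1}$.
\end{proof}

For the rest of this section, and in Prop.~\ref{isogeny} and Lemma~\ref{tate} below, $F$ is any number field, $A$ is a central simple $F$-algebra of degree $d$, and $\Lambda$ is an $\OO_F$-order in $A$. We call $K$ integral if some $F$-algebra homomorphism $\rho:A\to\M_d(K)$ maps $\Lambda$ into $\M_d(\OO_K)$. For characters, this agrees with the earlier definition.

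Given a finite extension $K/F$, consider the exact sequence of Galois modules
$$0\to M_0\to M=(\Z/d)^I\xrightarrow{\ \mathrm{sum}\ }\Z/d\to0,$$
and write $\delta_v:\Z/d\to H^1(F_v,M_0)$ for its connecting map at $v$. The group $H^1(F,M)$ is the group of $\Z/d$-valued characters of $\mathrm{Gal}(\bar K/K)$.

\begin{Prop}\label{reciprocity}
Let $S$ be a finite set of places of $F$ containing the archimedean ones and all those with $\Lambda_v\not\cong\M_d(\OO_v)$. Let $\varphi_0\in H^1(F,M_0)$, and let $\varphi$ be its image in $H^1(F,M)$. Assume that:
\begin{itemize}
\item[(a)] the character $\varphi$ is unramified at every place of $K$ not lying over $S$, and
\item[(b)] for each $v\in S$, the restriction of $\varphi_0$ to $F_v$ is $\delta_v(c_v)$ for some $c_v\in\Z/d$.
\end{itemize}
If $K$ is integral, then $\sum_{v\in S}c_v\,\inv_v(A)=0$.
\end{Prop}

\begin{proof}
Choose $\rho$ with $\rho(\Lambda)\subseteq\M_d(\OO_K)$, and let $y$ be its class. The Cartier dual of the above sequence is $1\to\mu_d\to\mu_d^I\to\mu_d^I/\mu_d\to1$. Hence $\varphi_0\cup y$ is an element of the Brauer group of $F$, and its local invariants add up to zero.

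Let $v\in S$. Cup products are compatible, up to sign, with the connecting maps of dual sequences \cite[\S I.4]{NSW}. By (b) and Lemma~\ref{classy}(1), we get $\inv_v(\varphi_0\cup y)=\pm c_v\inv_v(A)$, with a sign that does not depend on $v$.

Let $v\notin S$, put $R=\OO_K\otimes_{\OO_F}\OO_v$, and choose a trivialization $f$ with $f(\Lambda_v)=\M_d(\OO_v)$. Then $f$ and $\rho$ induce two isomorphisms $\Lambda_v\otimes R\to\M_d(R)$. As $R$ is a finite product of discrete valuation rings, they are conjugate by some $H\in\GL_d(R)$. By Lemma~\ref{classy}(2), the restriction of $y$ to $F_v$ comes from the unit $z=(\det H)^{-1}\in R^*$. Therefore
$$\inv_v(\varphi_0\cup y)=\sum_{w\mid v}\inv_w(\varphi\cup z).$$
This is zero by (a), since unramified characters vanish on units. The result follows.
\end{proof}

\begin{Example}
Take $G=Q_8$, $S=\{2,\infty\}$ and $K=\Q(\sqrt{-35})$. Here $M_0=\Z/2$, and $\delta_v(1)$ is the local character of $K/\Q$. The character $\varphi_0$ of $\Q(\sqrt5)$ satisfies (a), and it satisfies (b) with $c_2=1$ and $c_\infty=0$. The sum equals $\frac12$, so we recover the fact that $K$ is not integral.
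\end{Example}

\section{Non-integral splitting fields}\label{nonint}

We obtain the classes $\varphi_0$ from isogenies. If $B$ is a commutative algebraic group over $F_v$ and $K_v$ is an \'etale $F_v$-algebra, we write $\mathrm{Tr}:B(K_v)\to B(F_v)$ for the sum of the conjugates.

\begin{Prop}\label{isogeny}
Let $n\ge2$ be a multiple of the index of $A$, let $N$ divide $d$, and let $v_0$ be a place with $(d/N)\,\inv_{v_0}(A)\ne0$. Assume one of the following conditions:
\begin{itemize}
\item[(i)] There are an elliptic curve $B'$ over $F$, a point $P\in B'(F)$ of order $N$, and an \'etale $F_{v_0}$-algebra $K_{v_0}$ of degree $n$ splitting $A$, such that $P\in\mathrm{Tr}\,B'(K_{v_0})$.
\item[(ii)] $N>2$ and $\mu_N\subseteq F$.
\end{itemize}
Then, for almost every prime $\mathfrak q$ of $F$, there is a non-integral splitting field of degree $n$ over $F$ that is totally ramified at $\mathfrak q$.
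\end{Prop}

\begin{proof}
In case (ii), the place $v_0$ is finite, since $F$ has no real places. In that case we put $B'=\mathbb G_m$, we let $P$ be a primitive $N$-th root of unity, and we let $K_{v_0}$ be the unramified extension of degree $n$. Units are norms from $K_{v_0}$, so again $P\in\mathrm{Tr}\,B'(K_{v_0})$. In both cases we write $B'$ additively, and we let $\lambda:B'\to B=B'/\langle P\rangle$ be the quotient map.

Let $\mathcal D$ be the variety of effective divisors of degree $n$ on $B$ whose points add up to zero. In case (i) it is a complete linear system, isomorphic to $\mathbb P^{n-1}$. In case (ii) it is the affine space of polynomials
$$t^n+f_{n-1}t^{n-1}+\dots+f_1t+(-1)^n.$$

\emph{Local data.} Choose $S$ as in Prop.~\ref{reciprocity}, containing also the primes dividing $N$ and, in case (i), the primes of bad reduction of $B'$. Note that $v_0\in S$. Choose any prime $\mathfrak q\notin S$ and add it to $S$. For each $v\in S$ other than $v_0$, choose an \'etale $F_v$-algebra $K_v$ of degree $n$ that splits $A$, with $K_{\mathfrak q}$ a totally ramified field. Put $\epsilon_{v_0}=1$, and $\epsilon_v=0$ for $v\ne v_0$.

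For $v\in S$, let $Y_v$ be the fiber over $\epsilon_vP$ of the trace map $\mathrm{Res}_{K_v/F_v}B'\to B'$. It has an $F_v$-point. Over $\bar F_v$ it is the variety of $n$-tuples $(\theta'_i)$ in $B'$ with sum $\epsilon_vP$, so it is smooth and geometrically irreducible. The map
$$Y_v\to\mathcal D,\qquad(\theta'_i)\mapsto\textstyle\sum_i[\lambda\theta'_i],$$
is defined over $F_v$, and it is \'etale on the dense open set where the points $\lambda\theta'_i$ are distinct. By the implicit function theorem, this open set has $F_v$-points, and their images form an open subset $\Omega_v\subseteq\mathcal D(F_v)$.

\emph{The field.} Choose $Z\in\mathcal D(F)$ lying in $\Omega_v$ for all $v\in S$. Write $Z=\operatorname{Spec}K$, and let $\theta\in B(K)$ be the tautological point. For $v\in S$ we have $K\otimes F_v\cong K_v$, and $\theta=\lambda\theta'_v$ for some $\theta'_v\in B'(K_v)$ of trace $\epsilon_vP$. Hence $K$ is a field of degree $n$ that is totally ramified at $\mathfrak q$. It splits $A$, since it does so at every place.

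We need the torsor $\lambda^{-1}(\theta)$ to be unramified at the places of $K$ not lying over $S$. In case (i) this is automatic, because $\lambda$ extends there to a finite \'etale isogeny of abelian schemes. In case (ii) we choose $Z$ with more care. Fix a prime $v_1\notin S$. By strong approximation, we can take the coefficients $f_j$ integral outside $S\cup\{v_1\}$. By Dirichlet's unit theorem, there is an $(S\cup\{v_1\})$-unit $\eta$ with $|\eta|_v<1$ for all $v\in S$, and then $v_1(\eta)<0$. Replace $f_1$ by $f_1+\eta^j$, where $j$ is a large multiple of $N(n-1)$. The divisor still lies in every $\Omega_v$. Its Newton polygon at $v_1$ has the vertices $(0,0)$, $(1,j\,v_1(\eta))$ and $(n,0)$, so the valuations of its roots are multiples of $N$. At the other places outside $S$, the element $\theta$ is a unit. Hence $K(\theta^{1/N})/K$ is unramified outside $S$.

\emph{The class.} Consider the tuples $(\theta'_i)_{i\in I}$ in $B'(\bar F)$ with $\lambda\theta'_i=i(\theta)$ and $\sum_i\theta'_i=0$. Such tuples exist, since $\theta$ has trace zero. They form a torsor under the group of tuples in $\langle P\rangle^I$ with sum zero. The embedding $\langle P\rangle\to\Z/d$ given by $P\mapsto d/N$ turns this torsor into a class $\varphi_0\in H^1(F,M_0)$. Its image $\varphi$ is the character defined by $\lambda^{-1}(\theta)$, so condition (a) of Prop.~\ref{reciprocity} holds.

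For $v\in S$, the conjugates of $\theta'_v$ form a tuple with sum $\epsilon_vP$ that is invariant under the local Galois group. Subtracting any element of $\langle P\rangle^I$ with the same sum gives a point of the torsor. Hence condition (b) holds with $c_v=-\epsilon_vd/N$. We get
$$\sum_{v\in S}c_v\,\inv_v(A)=-(d/N)\,\inv_{v_0}(A)\ne0,$$
so $K$ is not integral.
\end{proof}

\begin{Lemma}\label{tate}
Let $N\ge2$, let $v_0$ be a place of $F$, and let $K_{v_0}$ be an \'etale $F_{v_0}$-algebra of degree $n$. There are a finite extension $F'$ of $F$ contained in $F_{v_0}$, an elliptic curve $B'$ over $F'$, and a point $P\in B'(F')$ of order $N$ lying in $\mathrm{Tr}\,B'(K_{v_0})$. If $N\le9$, we can take $F'=F$.
\end{Lemma}

\begin{proof}
A multiple of a trace is a trace. Replacing $N$ by $2N$ if $N\le3$, we can thus assume that $N\ge4$. The pairs $(B',P)$ are then classified by the smooth affine curve $Y=Y_1(N)$ over $\Q$. Let $\Omega\subseteq Y(F_{v_0})$ be the set of pairs for which $P$ is a trace. It is open, since the trace map of the universal curve is a smooth morphism over $Y$.

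Let $q_0\in F_{v_0}^*$ be an $n$-th power with $|q_0|<1$, so that $q_0$ is a norm from $K_{v_0}$. The Tate curve with parameter $q=q_0^N$ has a Galois-equivariant uniformization by the multiplicative group modulo $q^{\Z}$, both in the archimedean and in the non-archimedean case \cite[Ch.~V]{Si}. The image of $q_0$ is a point of order $N$ that is a trace. Hence $\Omega$ is not empty.

Near a point of $\Omega$, choose an \'etale map from $Y$ to the affine line, defined over $F$. It is a local homeomorphism on $F_{v_0}$-points, so $\Omega$ contains a point whose image lies in $F$. Such a point is algebraic over $F$, and we let $F'$ be its field of definition. If $4\le N\le9$, then $Y$ is an open subset of $\mathbb P^1$ over $\Q$ \cite{Ku}, so $\Omega$ meets $Y(F)$.
\end{proof}

We now return to characters. Let $\ell$ be a prime dividing $m$, and put $N=\ell\cdot(d/m)_\ell$. Since $m$ is the least common multiple of the local indices, there is a place $v_0$ at which the order of $\inv_{v_0}(A)$ is divisible by $m_\ell$. As $(d/N)_\ell=m_\ell/\ell$, we have
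\begin{equation}\label{v0}
(d/N)\,\inv_{v_0}(A)\ne0.
\end{equation}

\begin{proof}[Proof of Th.~\ref{T3}]
If $N\le9$, condition (i) of Prop.~\ref{isogeny} holds by Lemma~\ref{tate}. Otherwise, condition (ii) holds. Letting $\mathfrak q$ vary, we obtain infinitely many fields.
\end{proof}

\begin{proof}[Proof of the non-integral part of Th.~\ref{T1}]
Choose $K_{v_0}$ of degree $m$ splitting $A$, and let $F'\subseteq F_{v_0}$ be given by Lemma~\ref{tate}. The field $F'$ has a place with completion $F_{v_0}$. At that place Eq.~\eqref{v0} holds for $A\otimes F'$, so in particular $F'$ does not split $A$. We can therefore apply Prop.~\ref{isogeny} to $A\otimes F'$ and the order $\OO_{F'}\Lambda$, with $n=m$.

Let $K_1,\dots,K_s$ be any splitting fields of $\chi$. We obtain a non-integral splitting field $K\supseteq F'$ that is totally ramified over $F'$ at a prime that is unramified in every $K_jF'$. If $K_j\subseteq K$, then $K_jF'=F'$, which is impossible as $F'$ does not split $A$. Hence any inclusion-minimal splitting field inside $K$ differs from all the $K_j$. It is not integral, since an extension of an integral field is integral.
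\end{proof}

\section{Integral splitting fields}\label{int}

If $m>1$, a splitting field with no subfield strictly between it and $F$ is inclusion-minimal. The next result therefore completes the proof of Th.~\ref{T1}.

\begin{Prop}\label{primitive}
Let $m>1$, and let $n$ be a positive multiple of $dm^2$. There is an integral splitting field $K$ of degree $n$ over $F$ such that $K/F$ has no proper intermediate field.
\end{Prop}

\begin{proof}
We use the representations $\rho_x$ of Eq.~\eqref{rhox}. Let $S$ be a finite set of primes of $F$ outside which $a$ is a unit, the chosen basis of $E$ is an integral basis, and the polynomials giving the entries of $\rho_x$ have integral coefficients. Put $k=n/m$. To a monic polynomial $g\in E[t]$ of degree $k$ we attach the monic polynomial
$$f_g=\Nm_{E/F}(g)-a\in F[t],$$
of degree $n$. If $f_g$ is irreducible and $\theta$ is a root, then $x=g(\theta)$ has norm $a$, so $\rho_x$ is defined over $K=F(\theta)$. We choose $g$ by approximating the following local polynomials.

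For $p\in S$, with uniformizer $\pi$ and valuation $v_p$, take $g_p=t^k-\pi^{-j}$, where $j$ is prime to $k$ and $-j<v_p(a)/m$. Then $f_{g_p}=g_p^m-a$ is separable. For each root $\theta_p$, the element $s=g_p(\theta_p)$ satisfies $s^m=a$, and so $v_p(\theta_p)=-j/k$. Thus $k$ divides the ramification index of $F_p(\theta_p)/F_p$. The degree of $F_p(s)/F_p$ divides $m$, because $\mu_m\subseteq F$. Hence the ramification index of $F_p(\theta_p)/F_p(s)$ is divisible by $k/m$, and therefore by $d$. Note that $\rho_s$ is defined over $F_p(s)$.

Next, choose distinct primes $q_1,q_2\notin S$, not dividing $n$, that split completely in $E$ and in the splitting field of $t^n+a$. Let $\pi_1,\pi_2$ be uniformizers at these primes, and put
$$f_1=t^n-\pi_1,\qquad f_2=t(t^{n-1}-\pi_2).$$
By Hensel's lemma, $f_i+a$ is a product of linear factors over $\OO_{q_i}$. Since $E\otimes F_{q_i}\cong F_{q_i}^m$, grouping the factors into $m$ sets of $k$ gives a monic polynomial $g_{q_i}$, with integral coefficients, such that $f_{g_{q_i}}=f_i$.

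By strong approximation, there is a monic $g$ whose coefficients are integral outside $S$ and which is as close as we wish to all the $g_p$ and $g_{q_i}$. By Krasner's lemma, $f_g$ is irreducible over $F_{q_1}$, and it has irreducible factors of degrees $1$ and $n-1$ over $F_{q_2}$. Its Galois group is thus doubly transitive, so $K/F$ has no proper intermediate field.

At a place of $K$ not lying over $S$, the coordinates of $x$ are integral, so the branch of $\rho_x$ contains the standard vertex. At a place $w$ over $p\in S$, Krasner's lemma identifies $K_w$ with some $F_p(\theta_p)$, in such a way that $\theta$ is close to $\theta_p$. Then $\rho_x$ is close to $\rho_s$, and the branch has a vertex of type $0$ by Lemma~\ref{subdivision}. Lemma~\ref{criterion} shows that $K$ is integral.
\end{proof}

\begin{proof}[Proof of Th.~\ref{T4} when $d$ is prime to the narrow class number]
Let $S$ be the set of primes that divide $m$ or ramify in $A$. For $p\in S$, choose a unit $b_p\in\OO_p^*$ such that $F_p(b_p^{1/m})$ is unramified of degree $m$. By Dirichlet's theorem for ray classes, there are infinitely many principal primes $q=(b)$ outside $S$ such that $b\in b_pF_p^{*m}$ for all $p\in S$, and $b$ is negative at every real place. Put $K=F(\beta)$, where $\beta^m=b$. This is a cyclic extension of degree $m$, and we fix a generator $\sigma$ of its Galois group. The primes in $S$ are inert in $K$. The only ramified prime is $q$, and the prime above it is $(\beta)$. It suffices to show that $K$ is integral.

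The class number $h$ of $F$ is prime to $m$, and $p^h$ is principal for each $p\in S$. If $F$ has a real place, then $m=2$, so the narrow class number is odd and there are units of every signature. Hence there is an $S$-unit $a\in\OO_F$ with any prescribed valuations modulo $m$ at $S$, and any prescribed signs. We choose it so that $D=(K/F,\sigma,a)$ has the same invariants as $A$ at $S$ and at the real places. Both algebras split at the primes outside $S\cup\{q\}$, so they also agree at $q$, by reciprocity. Therefore $A\cong\M_r(D)$.

The algebra $A$ acts on the left on $V=D^r$. Right multiplication makes $V$ a $K$-vector space of dimension $d$, with basis $\{e_ju^i\}$, where $e_1,\dots,e_r$ is the standard $D$-basis and $0\le i<m$. Right multiplication by $u$ is a semilinear map commuting with $A$, and it induces the twisted Galois action on lattices. Let $L_0$ be the $\OO_K$-span of the basis, and let $L=\Lambda L_0$, which is a $G$-invariant lattice. Away from $S$, the map $u$ preserves $L_0$, and hence it preserves $L$. It follows that the ideal $\det L$ is $\sigma$-invariant away from $S$.

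An invariant ideal supported at unramified primes is extended from $F$, and so is any ideal supported at inert primes. Thus $\det L=\beta^j\mathfrak a\OO_K$ for an integer $j$ and an ideal $\mathfrak a$ of $F$. As $h$ is prime to $d$, the class of $\mathfrak a$ is a $d$-th power. Now Lemma~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Th.~\ref{T4} when $d=2$]
Here $A$ is a quaternion division algebra, and we can assume that $G\subseteq A^*$. We first find one integral quadratic extension $K_0/F$. The quotient of $G$ by its center is a non-cyclic finite subgroup of $\mathrm{PGL}_2(\mathbb C)$, so there are three cases.
\begin{itemize}
\item If the quotient is dihedral, including the group of order $4$, then $G$ has an abelian subgroup $H$ of index $2$. Put $K_0=F[H]\subseteq A$. For $g\notin H$, the free right $\OO_{K_0}$-module $\OO_{K_0}\oplus g\OO_{K_0}$ is $G$-invariant.
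\item If it is $A_5$, then $G$ is the product of its center and $\SL_2(\mathbb F_5)$. The latter group is represented over $\Q(\zeta_5)$, hence over the principal ideal domain $\Z[\zeta_5]$. We take $K_0=F(\zeta_5)$.
\item If it is $A_4$ or $S_4$, then $G$ has a normal subgroup $Q_8$, and we take $K_0=F(i)$. The normalizer of the standard copy of $Q_8$ in $\GL_2(\mathbb C)$ is $\mathbb C^*W$, where $W\subseteq\GL_2(\Q(i))$ is the finite group generated by $\left(\begin{smallmatrix}1&0\\0&i\end{smallmatrix}\right)$ and $\frac{1+i}2\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. In a suitable basis, $W\subseteq\GL_2(\Z[i])$. Each element of $G$ is then represented over $K_0$ by a root of unity times an element of $W$.
\end{itemize}
In the last two cases $K_0$ is quadratic over $F$, as it is generated inside $A$ by a non-central element of $G$.

Now let $G$ act on $K_0^2$ by integral matrices, and let $v_1,v_2$ be the standard basis. This space has dimension one over $A$, so $v_2=\omega v_1$ for some $\omega\in A\smallsetminus F$. Put $E=F(\omega)=F(\sqrt\Delta)$, and write $A=(E/F,\sigma,a)$. Identify $K_0^2$ with $E\otimes K_0$ by sending $v_1,v_2$ to $1,\omega$. Our representation becomes $\rho_{x_0}$, for the basis $\{1,\omega\}$ and an element $x_0$ of norm $a$.

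Write $K_0=F(\sqrt b)$ and $x_0=e_0+e_1\sqrt b$, with $e_0,e_1\in E$. Then $e_1\ne0$, since $a$ is not a norm from $E$. Hence $x_0=e_1(y_0+z_0\sqrt\Delta)$, with $z_0\in F$ and $y_0\in K_0\smallsetminus F$, and we have $y_0^2=a'+\Delta z_0^2$ for $a'=a/\Nm(e_1)$. For any $z\in F$, put
$$y=\sqrt{a'+\Delta z^2},\qquad K_z=F(y),\qquad x=e_1(y+z\sqrt\Delta).$$
Then $x$ has norm $a$, and $K_z$ is a quadratic splitting field. Let $S$ be a finite set of primes outside which $a'$, $\Delta$, and the coefficients of the entries of $\rho_x$ as polynomials in $y$ and $z$, are integral. If $z$ is integral outside $S$ and close to $z_0$ at $S$, then $\rho_x$ is integral outside $S$ and close to $\rho_{x_0}$ at $S$. So $K_z$ is integral. Finally, for almost every prime $q$ modulo which $-a'/\Delta$ is a square, we can also require $a'+\Delta z^2$ to have valuation one at $q$. Then $K_z$ ramifies at $q$, and we get infinitely many fields.
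\end{proof}

\section{A character with no integral splitting field of minimal degree}\label{counter}

Let $G=G_1\times G_2$, where
$$G_1=\langle x,y\mid x^9=y^{19}=1,\ xyx^{-1}=y^7\rangle,\qquad G_2=\langle s,t\mid s^{16}=t^5=1,\ sts^{-1}=t^2\rangle.$$
Let $\chi_1$ be the character of $G_1$ induced from the linear character $y\mapsto\zeta_{19}$, $x^3\mapsto\zeta_3$ of $\langle y,x^3\rangle$. It is irreducible of degree $3$. Put $E=\Q(\zeta_{57})$, and let $\sigma$ be the automorphism that fixes $\zeta_3$ and sends $\zeta_{19}$ to $\zeta_{19}^7$. Then $F_1=\Q(\chi_1)$ is the fixed field of $\sigma$.

The cubic extension $E/F_1$ ramifies only at the primes over $19$. It is totally ramified there, with residue field $\mathbb F_{19}$, in which $\zeta_3$ is a cube. By Hasse's norm theorem, $\zeta_3=\Nm_{E/F_1}(\xi)$ for some $\xi\in E$. Thus $\chi_1$ is afforded by the $F_1$-vector space $V_1=E$, with $y$ acting as $\zeta_{19}$ and $x$ as $\xi\sigma$.

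It is known from \cite{CRW} that $F_1$ is not integral for $\chi_1$. We need a statement about the multiples of $\chi_1$, so we give a proof. Its only numerical input is that $E$ has class number $9$, while its maximal real subfield has class number $1$. See \cite{Ma} or the tables in \cite{Wa}. We also use that $\eta/\bar\eta$ is a root of unity for every unit $\eta$ of $E$.

\begin{Lemma}\label{cyclic}
The group $\Cl_E$ is cyclic of order $9$, and $\Cl_{F_1}$ is a non-trivial quotient of it under the norm map.
\end{Lemma}

\begin{proof}
The norm is surjective because $E/F_1$ is totally ramified at a prime. The ray class field of $\Q(\zeta_3)$ modulo one prime over $19$ has degree $18/6=3$. It is not Galois over $\Q$, so it is not contained in $F_1$. By Abhyankar's lemma it becomes unramified over $F_1$, where $19$ has ramification index $6$. Hence $\Cl_{F_1}\ne1$.

Suppose that $\Cl_E\cong\mathbb F_3^2$. Then $1+\sigma+\sigma^2$ acts as $(\sigma-1)^2=0$, so every ideal of $F_1$ becomes principal in $E$. Let $\mathfrak a$ be a non-principal ideal of $F_1$, and write $\mathfrak a\OO_E=(z)$. Complex conjugation acts by inversion on $\Cl_E$, hence on $\Cl_{F_1}$, so $\mathfrak c=(\mathfrak a/\bar{\mathfrak a})^{38}$ is not principal. The element $w=(z/\bar z)^{38}$ generates $\mathfrak c\OO_E$, and therefore $E=F_1(w)$. Since $\sigma(z)/z$ is a unit and $E$ contains $114$ roots of unity, $\sigma(w)/w$ lies in $\mu_3$. So $w^3$ lies in $F_1$ and generates $\mathfrak c^3$. By Kummer theory, $E/F_1$ is unramified over $19$, a contradiction.
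\end{proof}

\begin{Lemma}\label{multiples}
Let $L$ be a $G_1$-invariant $\OO_{F_1}$-lattice in $V_1^{\,k}$. Its Steinitz class is a cube in $\Cl_{F_1}$ only if $3$ divides $k$.
\end{Lemma}

\begin{proof}
We have $\OO_E=\OO_{F_1}[\zeta_{19}]$, which is free over $\OO_{F_1}$. Hence the invariant lattices in $V_1$ are the fractional ideals $\mathfrak b$ of $E$ with $\xi\sigma(\mathfrak b)=\mathfrak b$, and the Steinitz class of $\mathfrak b$ is the class of $\Nm(\mathfrak b)$.

Let $C\subseteq\Cl_E$ be the group of classes of $\sigma$-invariant ideals. We claim that $[\mathfrak b]\notin C$. Otherwise $\mathfrak b=z\mathfrak c$ with $\sigma(\mathfrak c)=\mathfrak c$, and $\eta=\xi\sigma(z)/z$ is a unit of norm $\zeta_3$. Then $\eta/\bar\eta$ is a root of unity of norm $\zeta_3^2$. This is impossible, since $\zeta_3$ and $\zeta_{19}$ have norm $1$.

On $\Cl_E\cong\Z/9$, the automorphism $\sigma$ acts as multiplication by $1$, $4$ or $7$, so $1+\sigma+\sigma^2$ acts as multiplication by $3$. Thus $C$ contains the cubes. By the claim, $C$ is exactly the group of cubes, and $[\mathfrak b]$ generates $\Cl_E$. The quotient of two invariant lattices is a $\sigma$-invariant ideal. By Lemma~\ref{cyclic}, all invariant lattices in $V_1$ therefore have the same non-trivial Steinitz class $c$ in $\Cl_{F_1}/\Cl_{F_1}^3$.

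Finally, the intersections $L\cap V_1^{\,j}$ form a filtration of $L$ whose $k$ quotients are invariant lattices in $V_1$. The Steinitz class of $L$ is thus $c^k$ modulo cubes.
\end{proof}

\begin{proof}[Proof of Th.~\ref{T2}]
Let $\chi_2$ be the character of $G_2$ induced from the linear character $t\mapsto\zeta_5$, $s^4\mapsto i$ of $\langle t,s^4\rangle$. It is irreducible of degree $4$, its field is $\Q(i)$, and its algebra is the cyclic algebra $A_2=(\Q(\zeta_{20})/\Q(i),\tau,i)$, where $\tau(\zeta_5)=\zeta_5^2$. This algebra splits away from $5$. At each prime over $5$ the extension is totally ramified and $i$ generates $\mathbb F_5^*$, so the local index is $4$.

The character $\chi=\chi_1\otimes\chi_2$ of $G$ is irreducible of degree $12$. Its field is $F=F_1(i)$, a quadratic extension of $F_1$. Since $\chi_1$ is afforded over $F_1$, the algebra $A$ is Brauer equivalent to $A_2\otimes_{\Q(i)}F$. The prime $5$ splits in $\Q(i)$. It has order $2$ modulo $3$, and order $3$ in $(\Z/19)^*/\langle7\rangle$. Hence the local degree of $F/\Q(i)$ over $5$ is $6$, and $m=2$.

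Let $K$ be an integral splitting field, so that $G$ acts on $L=\OO_K^{12}$ with character $\chi$. The restriction of $\chi$ to $G_1$ is $4\chi_1$. As an $\OO_{F_1}[G_1]$-module, $L$ is therefore a lattice in $V_1^{\,k}$, where $k=4[K:F_1]=8[K:F]$. Its Steinitz class is the twelfth power of that of $\OO_K$, so it is a cube. By Lemma~\ref{multiples}, $3$ divides $[K:F]$. As $m=2$ also divides $[K:F]$, the result follows.
\end{proof}

\end{document}
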